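\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\df}{def}
\newcommand\PP{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\Qb{\overline{\mathbb Q}}
\newcommand\Z{\mathbb Z}
\newcommand\oo{\mathcal O}
\newcommand\cL{\mathcal L}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\cT{\mathcal T}

\begin{document}
\title[The stably rational locus of quadric surface bundles]{Symmetric resolutions and the stably rational locus\\ of quadric surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

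\begin{abstract}
We solve the stable rationality problem for complex quadric surface bundles over $\PP^2$ with smooth discriminant curve of degree $2d\geq 8$, outside countably many loci of codimension at least $2d-7$. Such a bundle is stably rational only if it has a rational section, and this happens exactly when its cokernel is trivial or comes from an everywhere tangent line. For $d\geq 6$ the latter bundles form the unique largest family of stably rational bundles with non-trivial cokernel, and this family has codimension $d-2$. We also construct families over $\QQ$, of dimension $\binom{d-2}{2}-1$, in which no complex member is stably rational.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{quadric surface bundle} is a smooth complex projective fourfold $Q$ with a flat morphism to $\PP^2$ whose fibers are quadric surfaces. We always assume that its discriminant curve $C$ is smooth, and we write $\deg C=2d$. The symmetric map which defines $Q$ has as cokernel a line bundle $\cL$ on $C$ with $\cL^2\simeq\oo_C(\gamma)$ for some $\gamma\in \Z$. The class $[\cL]$ modulo twists by $\oo_C(1)$ is called the \emph{cokernel} of $Q$. Bini, G.~Kapustka and M.~Kapustka \cite{BKK} proved that it determines the birational type of $Q$.

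The pairs $(C,[\cL])$ with $[\cL]\neq[\oo_C]$ form a finite \'etale cover $\cM_d$ of the open set of smooth curves in $|\oo_{\PP^2}(2d)|$. It is the disjoint union of three moduli spaces, which parametrize half-periods, even theta characteristics and odd theta characteristics. The rationality problem asks which points of $\cM_d$ give rational, or stably rational, fourfolds.

Hassett, Pirutka and Tschinkel \cite{HPT} found the first family in which both rational and stably irrational members occur. Schreieder \cite{Sch1} proved stable irrationality of very general bundles given by $4\times4$ matrices of forms with $2d\geq 8$, apart from those of obviously rational types. Paulsen \cite{Pau} showed that rational members are dense in all these families. In $\cM_d$ itself, a very general point was shown to be stably irrational in \cite[Corollary 1.3]{BKK} for half-periods with $8\leq 2d\leq 18$, even theta characteristics with $8\leq 2d\leq 14$, and odd ones with $2d=10,12$. Higher degrees and odd theta characteristics on octics were left open there. None of these results says how large the stably rational locus is, or whether its components come from sections.

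In this paper we answer both questions up to codimension $2d-8$. Let the \emph{defect} $\df(C)$ be the codimension of the smallest subvariety of $|\oo_{\PP^2}(2d)|$ which is defined over $\Qb$ and contains $C$. Equivalently, it is $d(2d+3)$ minus the transcendence degree of the field generated by the ratios of the coefficients of $C$. A very general member of any family of codimension $c$ has defect at most $c$.

\begin{thm}\label{main}
Let $Q$ be a quadric surface bundle with cokernel $[\cL]$, supported on a smooth curve $C$ of degree $2d\geq 8$. If $\df(C)\leq 2d-8$, then the following are equivalent:
\begin{enumerate}
\item $Q\to\PP^2$ has a rational section;
\item $Q$ is rational;
\item $Q$ is stably rational;
\item $Q$ has an integral Chow decomposition of the diagonal;
\item $[\cL]=[\oo_C]$, or $[\cL]=[\oo_C(D)]$ where $2D$ is cut out on $C$ by a line.
\end{enumerate}
\end{thm}

The pairs of the second kind in (5) form an irreducible subvariety $\cT_d\subset\cM_d$ of codimension $d-2$.

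\begin{cor}\label{locus}
For $d\geq4$, the stably rational locus in $\cM_d$ is contained in the union of $\cT_d$ and countably many subvarieties of codimension at least $2d-7$. In particular:
\begin{enumerate}
\item a very general point of each of the three moduli spaces is not stably rational;
\item if $d\geq5$, every irreducible subvariety of $\cM_d$ consisting of stably rational points has codimension at least $d-2$, and this bound is attained;
\item if $d\geq 6$, then $\cT_d$ is the only such closed subvariety of codimension $d-2$.
\end{enumerate}
\end{cor}

Parts (2) and (3) are an analogue, for stable rationality, of the theorem of Green \cite{G1,G2} and Voisin \cite{V1} that the largest component of the Noether--Lefschetz locus consists of surfaces containing a line. Our proof does not use Hodge theory.

Our second result provides large families in which the words ``very general'' can be dropped.

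\begin{thm}\label{every}
Let $d\geq 4$. Each of the three moduli spaces contains a closed irreducible subvariety $B$, defined over $\QQ$ and of dimension $\binom{d-2}{2}-1$, such that no quadric surface bundle with cokernel in $B(\CC)$ is stably rational.
\end{thm}

For comparison, the bundles with a section are expected to form loci of codimension $\binom{d-1}{2}$, the geometric genus of the discriminant double cover.

We prove Theorem \ref{main} by passing from the cokernel to its minimal symmetric resolution. We consider the smallest variety of matrices which is defined over $\Qb$ and contains this resolution in every basis. If the defect is small, this variety has small codimension. We show that it must then contain a non-degenerate matrix whose Witt class is a multiple of that of the example in \cite{HPT}. As pointed out in \cite[\S4.2]{BKK}, a degeneration of cokernels need not be induced by a flat family of the given quadric surface bundles. We avoid this difficulty by specializing only the Witt class, and then apply Schreieder's form \cite{Sch2,Sch3} of the specialization method of Voisin \cite{V2} and Colliot-Th\'el\`ene--Pirutka \cite{CTP}.

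The method gives nothing for $2d=6$. Very general Verra fourfolds are now known to be irrational \cite{Gu}, but we do not decide whether they, or very general cubic fourfolds containing a plane, are stably rational.

Unless stated otherwise we work over $\CC$. The coordinates on $\PP^2$ are $x,y,z$.

\section{Quadric surface bundles from symmetric matrices}\label{matrices}
A \emph{type} is a sequence $\tau=(m_1\leq\dots\leq m_n)$ of integers of the same parity with sum $2d$. We use exponents for repeated entries. Put $m_{ij}=(m_i+m_j)/2$. Let $V_\tau$ be the vector space of symmetric matrices $M=(a_{ij})$ in which $a_{ij}$ is a form of degree $m_{ij}$ in $x,y,z$, and $a_{ij}=0$ whenever $m_{ij}\leq0$. We identify $M$ with the quadratic form $\sum a_{ij}w_iw_j$, and we say that the variable $w_i$ has weight $m_i$.

Write $m_i=2k_i+\delta$ with $\delta\in\{0,1\}$ and set $\cE=\bigoplus\oo_{\PP^2}(k_i)$. If $\det M$ defines a smooth curve $C$, there is an exact sequence
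\begin{equation}\label{res}
0\to\cE^\vee(-\delta)\xrightarrow{M}\cE\to\cL\to0,
\end{equation}
where $\cL$ is a line bundle on $C$. If $\delta=0$, the square of $\cL(-d)$ is trivial. If $\delta=1$, then $\cL(-1)$ is a theta characteristic. Conversely, every cokernel has a representative whose minimal free resolution is of the form \eqref{res}, see \cite[Theorem B]{B} and \cite{C}.

The connected group $G_\tau=\operatorname{Aut}(\cE)$ acts on $V_\tau$ by $M\mapsto gMg^T$, without changing $(C,[\cL])$. It contains the rescalings of the variables. It also contains the substitutions $w_j\mapsto w_j+hw_i$, where $i\neq j$ and $h$ is a form of degree $(m_i-m_j)/2\geq0$.

Setting $z=1$, we regard $M$ as a quadratic form over $\CC(x,y)$. Put $\widehat M=M$ if $n$ is even, and $\widehat M=M\perp\langle1\rangle$ if $n$ is odd. Suppose that $\det M\neq0$. By the Tsen--Lang theorem, $\widehat M$ is Witt equivalent to a form $q_M$ of rank $4$, which is unique up to isometry.

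\begin{lem}\label{fiber}
If $Q$ has cokernel $[\cL]$, with $\cL$ as in \eqref{res}, then the generic fiber of $Q$ is the quadric $q_M=0$.
\end{lem}
\begin{proof}
If $n$ is od$ $d, then $\delta=0$. Hence $\widehat M$ always gives a symmetric resolution of $\cL$ of even rank. By \cite[Theorem 2.3]{BKK} it defines the same Brauer class on the discriminant double cover as $Q$. Hyperbolic planes change neither the discriminant nor this class. A quadric surface is determined by these two invariants \cite[Proposition 2.4]{BKK}.
\end{proof}

\subsection{Special matrices}
Following \cite{HPT}, we put
\[
F=x^2+y^2+z^2-2(xy+yz+zx),\qquad q_0=\langle x,y,z,xyzF\rangle .
\]
Let $\mathbf k$ be a field of characteristic different from $2$. We call a matrix $M$ with coefficients in $\mathbf k$ \emph{special} if $\det M\neq 0$ and $\widehat M$ is Witt equivalent to a scalar multiple of $q_0$ over $\overline{\mathbf k}(x,y)$.

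\begin{example}\label{seeds}
There are special matrices with coefficients in $\Z[\frac12]$ of the types
\[
(1,1,1,5),\qquad(2^4),\qquad(1,1,3,3),\qquad(1^5,3),\qquad(1^8),
\]
and they remain special modulo every odd prime. For the first three types, take
\[
q_0,\qquad\langle yz,xz,xy,F\rangle\simeq xyz\cdot q_0,\qquad\langle y,x,xyz,zF\rangle\simeq xy\cdot q_0 .
\]
For the last two, take the orthogonal sum of $\langle x,y,z\rangle$ with
\begin{gather*}
t(xw_1-yzw_2)+Fw_1w_2,\qquad\text{respectively}\\
t_1(xw_1-yw_2)+t_2(yw_2-zw_3)+x(w_2w_3-2w_1^2)+y(w_1w_3-2w_2^2)+z(w_1w_2-2w_3^2).
\end{gather*}
The $t$-variables span an isotropic subspace. Its orthogonal complement, modulo the subspace itself, is spanned by $w=(yz,x)$, respectively $w=(yz,xz,xy)$. In both cases the value of the form on this vector is $xyzF$. Examples of types $(2^4)$ and $(1^8)$ go back to \cite{HPT} and \cite{HPT2}.
\end{example}

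The next lemma is due to \cite{HPT}. We recall the proof, since we also need it in positive characteristic.

\begin{lem}\label{hpt}
Let $\mathbf k$ be algebraically closed, and let $K_0$ be the function field of the quadric $q_0=0$ over $\mathbf k(\PP^2)$. The class $\alpha=(x/z,y/z)\in H^2(K_0,\Z/2)$ is non-zero and unramified over $\mathbf k$.
\end{lem}
\begin{proof}
The discriminant $F$ of $q_0$ is not a square. Hence the Brauer group of $\mathbf k(\PP^2)$ injects into that of $K_0$ by \cite[Satz 5.4]{Ar}, and $\alpha\neq0$.

Consider a discrete valuation of $K_0$, trivial on $\mathbf k$, and scale the homogeneous coordinates so that $x,y,z$ are integral and one of them is a unit. If all three are units, $\alpha$ has no residue. Otherwise we claim that $\langle x,y,z,xyz\rangle$ is isotropic over the completion. This suffices, as the form is similar to the norm form of $\alpha$. By symmetry we may assume that $x$ reduces to $0$, so that $F$ reduces to $(y-z)^2$. If $y-z$ is a unit, then $F$ is a square by Hensel's lemma, and our form is the isotropic form $q_0$. If not, $y/z$ is a square, so $\langle y,z\rangle$ is isotropic.
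\end{proof}

\subsection{Specialization of the Witt class}
We use the following case of Schreieder's theorem \cite[Proposition 3.1, Theorem 9.2]{Sch2}, \cite[Proposition 6.1]{Sch3}. For this formulation see \cite[Theorem 2.1 and Lemma 2.2]{BBPZ}.

\begin{thm}[Schreieder]\label{sch}
Let $R$ be a discrete valuation ring whose residue field $\mathbf k$ is algebraically closed and of characteristic different from $2$. Let $\mathcal X$ be a proper flat $R$-scheme with integral geometric generic fiber $X$. Suppose that a component $Y$ of the special fiber admits a surjection onto $\PP^2_{\mathbf k}$ whose generic fiber is a smooth quadric contained in the smooth locus of the special fiber. If some class in $H^2(\mathbf k(\PP^2),\Z/2)$ pulls back to a non-zero unramified class on $Y$, then no smooth projective model of $X$ has an integral decomposition of the diagonal.
\end{thm}

\begin{prop}\label{spec}
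Let $R\subset\CC$ be a discrete valuation ring in which $2$ is invertible. Let $M\in V_\tau$ have coefficients in $R$, and suppose that its reduction is special. Then no smooth projective model of the quadric $q_M=0$ over $\CC(x,y)$ has an integral decomposition of the diagonal.
\end{prop}
\begin{proof}
A diagonalization $q_M=\langle a_0,\dots,a_3\rangle$, together with its Witt equivalence to $\widehat M$, is defined over $K(x,y)$ for a finitely generated extension $K\subset\CC$ of the fraction field of $R$. The valuation extends to a discrete valuation of $K$, and we replace $R$ by its valuation ring. After adjoining a square root of a uniformizer, the $a_i$ have even Gauss valuation. Multiplying them by squares, we may assume that they lie in $R[x,y]$ and have non-zero reductions $\bar a_i$.

Now apply the first residue homomorphism of Witt groups for the Gauss valuation. It shows that $\langle\bar a_0,\dots,\bar a_3\rangle$ is Witt equivalent to the reduction of $\widehat M$. Having rank $4$, it is therefore similar to $q_0$ over $\mathbf k(x,y)$, where $\mathbf k$ is the algebraic closure of the residue field.

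Homogenize the $a_i$ to a common degree and divide them by their greatest common divisor. The hypersurface $\sum a_iw_i^2=0$ in $\PP^2_R\times\PP^3_R$ is flat over $R$ and has integral geometric generic fiber. Over the generic point of $\PP^2_{\mathbf k}$, its special fiber is the smooth quadric $q_0=0$. We extend $R$ to a discrete valuation ring with residue field $\mathbf k$, and apply Lemma \ref{hpt} and Theorem \ref{sch}. This concludes the proof, because the existence of a decomposition is invariant under extensions of algebraically closed fields.
\end{proof}

\section{Counting symmetric free resolutions}\label{count}
In this section we show that a cokernel of small defect has a resolution of one of very few types. Let $P(m)=(m+1)(m+2)/2$ for all $m\in\Z$, and put
\[
\varphi(a,b)=\tfrac12ab-\tfrac34\big(|a+b|-|a-b|\big)+\delta_{ab},\qquad
\sigma(\tau)=\sum_{i<j}\varphi(m_i,m_j)+\sum_{m_i\leq0}P(m_i),
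\]
where $\delta_{ab}$ is the Kronecker symbol. Throughout the section, $M\in V_\tau$ is a matrix whose determinant defines a smooth curve.

\begin{lem}\label{orbit}
We have $\dim V_\tau-\dim(G_\tau\cdot M)\leq d(2d+3)-\sigma(\tau)$.
\end{lem}
\begin{proof}
Let $X$ be in the Lie algebra of the stabilizer of $M$, so that $XM+MX^T=0$. Then $X$ induces an endomorphism of $\cL$, which is a scalar $c$. Hence $X=c+MY$ for some $Y\colon\cE\to\cE^\vee(-\delta)$, and we get $(Y+Y^T)M=-2c$. Since $M$ is singular along $C$, it follows that $c=0$ and that $Y$ is skew-symmetric. Its entries have degrees $-m_{ij}$. Therefore
\[
\dim V_\tau-\dim(G_\tau\cdot M)\leq\sum_{\substack{i\leq j\\ m_{ij}>0}}P(m_{ij})-\sum_{\substack{i,j\\ m_i\geq m_j}}P\Big(\frac{m_i-m_j}2\Big)+\sum_{\substack{i<j\\ m_{ij}\leq0}}P(-m_{ij}).
\]
Suppose we drop the conditions on the degrees in the three sums. Then each pair $i<j$ contributes $m_im_j$, and each index $i$ contributes $m_i(m_i+3)/2$. The total is $d(2d+3)$.

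The terms which have been added in this way are $P(m_i)$ for each $m_i\leq0$, and
\[
P(-|m_{ij}|)-P\Big(\frac{m_i-m_j}2\Big)+\delta_{m_im_j}=\varphi(m_i,m_j)
\]
for each pair $i<j$. Their sum is $\sigma(\tau)$.
\end{proof}

\begin{lem}\label{zero}
If $p\leq q$ and $m_p+m_q\leq0$, then $p+q\leq n-2$.
\end{lem}
\begin{proof}
The first $p$ rows of $M$ vanish in the first $q$ columns. If $n-q\leq p+1$, the $p\times p$ minors of these rows generate a proper homogeneous ideal of height at most $2$. So the rows become dependent at some point $o\in\PP^2$. After a constant change of the first $p$ variables on an affine chart, the first row vanishes at $o$, while its diagonal entry is identically zero. Then $\det M$ vanishes to order at least $2$ at $o$, a contradiction.
\end{proof}

\begin{lem}\label{top}
Assume that $n\geq2$. Then $m_n\leq 2d-1$, with equality only for $\tau=(1,2d-1)$, and
\[
\sigma(\tau)\geq\tfrac12(2d-m_n)(m_n-3).
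\]
\end{lem}
\begin{proof}
By Lemma \ref{zero}, if $m_p\leq0$, then $p<n-1-p$ and $m_p+m_{n-1-p}>0$. We partition $\{1,\dots,n-1\}$ into these pairs $\{p,n-1-p\}$ and singletons. The singletons have positive weights, and $\{n-1\}$ is one of them. To a pair with weights $-u$ and $v$ we attach the interval $[u,v]$. To a singleton with weight $v$ we attach $[0,v]$. The lengths of these intervals are positive and add up to $2d-m_n$. This proves the first assertion.

The function $|a+b|-|a-b|$ is odd in each variable, and equals $2\min(a,b)$ for $a,b\geq0$. Consider two distinct parts, with intervals $A$ and $A'$. It follows that the sum of $\varphi(m_i,m_j)$, for $i$ in the first part and $j$ in the second, is
\begin{equation}\label{inter}
\tfrac12\big(|A|\,|A'|-3|A\cap A'|\big)+\textstyle\sum\delta_{m_im_j}.
\end{equation}
The first term can be negative only if both lengths are at most $2$ and $|A\cap A'|>0$. As all weights have the same parity, this forces $A=A'$. In that case the first term is $-1$ and the second is at least $1$. So \eqref{inter} is never negative.

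The terms of $\sigma(\tau)$ internal to a pair with interval $A=[u,v]$ add up to
\[
\varphi(-u,v)+P(-u)=1-\tfrac12u|A|.
\]
Adding \eqref{inter} for this pair and the singleton $\{n-1\}$, we obtain at least $1+\frac12|A|(m_{n-1}-u-3)$. This number is non-negative, because $m_{n-1}-u\geq|A|\geq2$.

Hence the terms of $\sigma(\tau)$ which do not involve the index $n$ have non-negative sum. Finally, by \eqref{inter} the index $n$ contributes at least $\frac12|A|(m_n-3)$ with each part.
\end{proof}

\begin{prop}\label{types}
If $d\geq4$ and $\sigma(\tau)\leq 2d-6$, then $\tau$ is one of the following:
\begin{enumerate}
\item $(2d)$ or $(1,2d-1)$;
\item $(1^a,3^b)$ with $a=2d-3b$, in which case $\sigma(\tau)=\binom b2$;
\item $(0^e,2^a,4^b)$ with $b\leq1$ and $a=d-2b$, in which case $\sigma(\tau)=b(d-2)+\binom{e+1}2$.
\end{enumerate}
\end{prop}
\begin{proof}
If $5\leq m_n\leq2d-2$, then Lemma \ref{top} gives $\sigma(\tau)\geq2d-5$. So outside case (1) we have $m_n\leq4$. Moreover $m_1>-m_n$, since the first row of $M$ is not zero.

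If the weights are odd, then $\tau=((-1)^e,1^a,3^b)$ with $a=2d-3b+e$, and $\sigma(\tau)=ea+\binom b2$. We have
\begin{equation}\label{binom}
\tbinom b2\geq3b-6\qquad\text{for all }b\in\Z .
\end{equation}
Thus $e\geq1$ would give $\sigma(\tau)\geq 2d-5$. Hence we are in case (2).

If the weights are even, then $\tau=((-2)^g,0^e,2^a,4^b)$ with $a-g=d-2b$, and
\[
\sigma(\tau)=ga+\tfrac12b(2d-b-3)+\tbinom{e+1}2 .
\]
If $g>0$, then Lemma \ref{zero} gives $b\geq g+2$, and hence $d\geq b+2$. If $g=0$, then $b\leq d/2\leq d-2$. The middle term increases with $b$ in the range $b\leq d-2$, and it equals $2d-5$ for $b=2$. So $b\leq1$ and $g=0$, which is case (3).
\end{proof}

\section{Invariant families of symmetric matrices}\label{invariant}
Here we provide the tools for finding special matrices in a given family. Let $Z\subset V_\tau$ be a closed irreducible subvariety which is stable under $G_\tau$. For a set of indices $I$, let $V_I$ be the space of principal blocks indexed by $I$. Let $Z_I\subset V_I$ be the closure of the projection of $Z$. We first show that small blocks are unconstrained when $Z$ is large.

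\begin{lem}\label{dominant}
Assume that $Z_I\neq V_I$.
\begin{enumerate}
\item If all weights are positive and $J$ is the set of indices of lowest weight, then $\codim Z\geq|J\setminus I|+1$.
\item If $I$ is contained in a set $J$ of indices of equal positive weight, then $\codim Z\geq2|J\setminus I|+1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix $j\in J\setminus I$. We claim that $Z_{I\cup\{j\}}$ is not the whole preimage of $Z_I$ in $V_{I\cup\{j\}}$. Otherwise it contains $N+aw_jw_l$ for all $N\in Z_I$, all $l\in I$ and all forms $a$ of degree $m_{jl}$. Let $i\in I$. We substitute $w_j\mapsto w_j+hw_i$, where $h$ has degree $(m_i-m_j)/2$, and then set $w_j=0$. This gives $N+ah\,w_iw_l\in Z_I$. These translations generate $V_I$, so $Z_I=V_I$, a contradiction.

Hence the coefficients of the entries $a_{jl}$, for $l\in I\cup\{j\}$, are algebraically dependent over the function field of $Z_I$. For different $j$ these are disjoint sets of coordinates. Together with $Z_I\neq V_I$, this proves (1).

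(2) Write $V_J=\Sym^2E^\vee\otimes W$, where $\dim E=|J|$ and $W$ is a space of forms. Put $k=|J\setminus I|$. Let $N\subset\Sym^2E\otimes W^\vee$ be the conormal space of $Z_J$ at a smooth point. It suffices to show that $\dim N\geq2k+1$.

The variety $Z_J$ is stable under $\mathrm{GL}(E)$. So for every subspace $U\subset E$ of codimension $k$, the restriction $Z_J\to\Sym^2U^\vee\otimes W$ is not dominant, and its differential is not surjective. This means that
\[
N\cap(\Sym^2U\otimes W^\vee)\neq0\qquad\text{for every }U .
\]
Define the support of $\xi\in N$ to be the smallest subspace $U'\subset E$ with $\xi\in\Sym^2U'\otimes W^\vee$. The subspaces $U$ containing a given subspace of dimension $\rho$ have codimension $\rho k$ in the Grassmannian. Hence, for some $\rho\geq1$, there is an irreducible subvariety of $\PP(N)$ whose points have supports of dimension $\rho$, varying in a family of dimension at least $\rho k$.

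If $\rho\geq2$, we are done. If $\rho=1$, these points are tensors $v^2\otimes\lambda$, where $[v]$ ranges over a subvariety of $\PP(E)$ of dimension at least $k$. Contracting with a general element of $W$, we see that a quotient of $N$ contains $v^2$ for all $[v]$ in a dense subset of that subvariety. Projection onto $\PP^k$ shows that these squares span a space of dimension at least $\binom{k+2}2\geq2k+1$.
\end{proof}

To complete a special block to a special matrix, we need a large linear space of non-singular matrices.

\begin{lem}\label{norm}
For $k\geq1$ there is a $k\times k$ matrix $T(s)$ of linear forms in $x,y,z$, depending linearly on $s\in\mathbb A^{2k+1}$ and defined over $\QQ$, such that $\det T(s)\neq0$ for all $s\neq0$.
\end{lem}
\begin{proof}
Regard $s$ as a polynomial of degree at most $2k$ in a variable $u$. For $0\leq j<k$ write
\[
s\,u^j=\sum_{i=0}^{k-1}(a_{ij}+b_{ij}u^k+c_{ij}u^{2k})\,u^i ,
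\]
and put $T(s)=(a_{ij}x+b_{ij}y+c_{ij}z)$. At the point $(x,y,z)=(1,u^k,u^{2k})$, this is the matrix of multiplication by $s$ on the field $\CC(u)$, viewed as a vector space over $\CC(u^k)$.
\end{proof}

\begin{prop}\label{fill}
Assume that $Z_I=V_I$, that all weights in $I$ are positive, and that $V_I$ contains a special matrix $M_0$. Assume moreover one of the following:
\begin{enumerate}
\item there are $2k$ indices outside $I$, all of positive odd weight;
\item the indices outside $I$ consist of $k$ indices of positive even weight and $e\leq k$ indices of weight $0$.
\end{enumerate}
If $\codim Z\leq2k$, then $Z$ contains a special matrix.
\end{prop}
\begin{proof}
For $k=0$ we have $Z=V_I$, so let $k\geq1$. Scaling the variables outside $I$ to zero, we see that $Z$ contains $N\perp0$ for every $N$ in its projection to $V_I$. Since $Z$ is closed, it contains $M_0\perp0$.

We define forms $D(s)$ in the variables outside $I$. In case (1), divide these variables into two vectors $w'$ and $w''$ of length $k$. In case (2), call $t_1,\dots,t_e$ the variables of weight $0$, and let $w$ be the vector of the remaining ones. Put, respectively,
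\[
D(s)=\sum_{i=1}^kw'_i\,(T(s)w'')_i,\qquad\quad D(s)=\sum_{i\leq e}t_i\,(T(s)w)_i+\sum_{i>e}(T(s)w)_i^2 .
\]
Here each variable of weight greater than $2$ is understood to be multiplied by the power of $z$ which gives the entries their required degrees.

For $s\neq0$, a change of basis over $\CC(x,y)$ turns $D(s)$ into a non-degenerate form with constant coefficients. Thus $D(s)$ is a sum of squares, and $M_0\perp D(s)$ is special.

Consider the morphism $\mathbb A^{2k+1}\to V_\tau$ given by $s\mapsto M_0\perp D(s)$. The preimage of $Z$ contains $0$. As $V_\tau$ is smooth, this preimage has dimension at least $2k+1-\codim Z\geq1$. So it contains some $s\neq0$.
\end{proof}

\section{Application to rationality problems}

\subsection{The proof of Theorem \ref{main}}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ are standard. We divide the rest of the proof into four steps.

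\subsubsection*{\bf Step 1. The rational cases}
The trivial cokernel corresponds to the type $(2d)$. A matrix of type $(1,2d-1)$ has determinant $\ell c-b^2$, where $\ell$ is a linear form. Its cokernel is a twist of $\oo_C(D)$, where $D=\{\ell=b=0\}$ and $2D$ is cut out by $\ell$. Conversely, suppose that a line $\ell=0$ cuts out a divisor $2D$ on $C$. Then the equation of $C$ restricts to a square on the line, so it can be written in this form.

Thus (5) holds if and only if $[\cL]$ has a resolution of type $(2d)$ or $(1,2d-1)$. In these cases $\widehat M$ has rank $2$, so $q_M$ is isotropic. By Lemma \ref{fiber}, we get $(5)\Rightarrow(1)$.

From now on we assume that (5) fails. We fix a minimal resolution $M\in V_\tau$ of the cokernel, and we prove that (4) fails.

\subsubsection*{\bf Step 2. An invariant family of small codimension}
Choose $g\in G_\tau(\CC)$ generic over the field $\Qb(M)$ generated by the coefficients of $M$, and put $M'=gMg^T$. Let $Z\subset V_\tau$ be the Zariski closure of $M'$ over $\Qb$. It is irreducible and stable under $G_\tau$.

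Both $\Qb(M)$ and $\Qb(M')$ contain the ratios of the coefficients of $C$. Moreover, the transcendence degree of $\Qb(M,M')$ over $\Qb(M)$ is the dimension of the orbit of $M$. Therefore
\[
\dim Z\geq d(2d+3)-\df(C)+\dim(G_\tau\cdot M).
\]
By Lemma \ref{orbit} we obtain
\begin{equation}\label{codim}
0\leq\codim Z\leq\df(C)-\sigma(\tau)\leq2d-8-\sigma(\tau).
\end{equation}
In particular $\tau$ is as in case (2) or (3) of Proposition \ref{types}.

\subsubsection*{\bf Step 3. The family contains a special matrix}
Suppose first that $\tau=(1^a,3^b)$, and let $J$ be the set of indices of weight $1$. From \eqref{codim} and \eqref{binom} we get
\[
\codim Z\leq a+3b-8-\tbinom b2\leq
\begin{cases}a-8&\text{if }b=0,\\ a-5&\text{if }b=1,\\ a-2&\text{if }b\geq2.\end{cases}
\]
In the three cases we can therefore choose a set $I$ of indices with weights $(1^8)$, $(1^5,3)$ and $(1,1,3,3)$, respectively, and we have $\codim Z\leq|J\setminus I|$. By Lemma \ref{dominant}(1), $Z_I=V_I$. This space contains a special matrix by Example \ref{seeds}. The number of indices outside $I$ is even and at least $|J\setminus I|$, so Proposition \ref{fill}(1) applies.

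Suppose next that $\tau=(0^e,2^a,4^b)$ with $b\leq1$. Now \eqref{codim} reads
\[
\codim Z\leq2(a-4)-\tbinom{e+1}2\quad\text{if }b=0,\qquad\qquad\codim Z\leq(a-4)-\tbinom{e+1}2\quad\text{if }b=1 .
\]
Hence $a\geq4$, and we let $I$ consist of four indices of weight $2$. By Lemma \ref{dominant}(2), $Z_I=V_I$, and again this space contains a special matrix. There are $k=a-4+b$ indices of positive weight outside $I$. We have $\codim Z\leq2k$ and $\binom{e+1}2\leq2k$. The latter inequality implies $e\leq k$, because $\binom{k+2}2>2k$. So Proposition \ref{fill}(2) applies.

In both cases $Z$ contains a special matrix $M_1$. All the data in the proof of Proposition \ref{fill} are defined over $\Qb$, so we may take $M_1\in Z(\Qb)$.

\subsubsection*{\bf Step 4. Conclusion}
The function field of $Z$ over $\Qb$ is the subfield $\Qb(M')$ of $\CC$. It has a discrete valuation ring $R$ which dominates the local ring of $Z$ at $M_1$. The matrix $M'$ has coefficients in $R$, and its reduction is $M_1$. Since $M'$ has the same cokernel as $Q$, Lemma \ref{fiber} and Proposition \ref{spec} show that $Q$ has no integral decomposition of the diagonal.\qed

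\subsection{The stably rational locus; Proof of Corollary \ref{locus}}
A curve of defect at least $2d-7$ lies on one of the countably many subvarieties of that codimension which are defined over $\Qb$. So the first assertion follows from Theorem \ref{main}, and it implies (1).

Being a square on a given line imposes $d$ conditions on a form of degree $2d$. Lines depend on two parameters, and a smooth curve has finitely many everywhere tangent lines. Hence $\cT_d$ is irreducible of codimension $d-2$. It is not empty, as the Fermat curve shows. Its points are rational by Step 1.

Finally, an irreducible complex variety which is contained in a countable union of closed subvarieties is contained in one of them. Since $2d-7\geq d-2$ for $d\geq5$, with strict inequality for $d\geq6$, we obtain (2) and (3).\qed

\begin{rem}
The bound $2d-8$ in Theorem \ref{main} is within $2$ of the best possible one. Matrices of type $(2,2d-2)$ have rank $2$, so they give rational bundles which do not satisfy (5). Their discriminants are the curves everywhere tangent to a conic. This imposes $2d$ conditions for a given conic, and conics depend on five parameters. So these bundles occur with defect $2d-5$.
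\end{rem}

\section{Families without stably rational members -- Proof of Theorem \ref{every}}
Reduction modulo a prime was used in \cite{CTP,T} to produce individual examples over number fields. We apply it to a complete family, so that every complex member has a special reduction.

Let $M_0$ be the special matrix of type $(2^4)$, $(1,1,1,5)$ or $(1^8)$ from Example \ref{seeds}. Let $H$ be the space of forms of degree $d-4$, which has dimension $\binom{d-2}2$. For a matrix $N$ and a form or scalar $h$, denote by $N[h]$ the result of substituting $hw_n$ for the last variable $w_n$. For $h\in H$, the matrix $M_0[h]$ has type
\[
\tau=(2,2,2,2d-6),\qquad(1,1,1,2d-3)\qquad\text{or}\qquad(1^7,2d-7).
\]
Let $\lambda(h)$ be the coefficient of $z^{d-4}$ in $h$. For a matrix $N\in V_\tau$ with integer coefficients, put
\[
M(h)=M_0[h]+3\,N[\lambda(h)] .
\]
All entries of $V_\tau$ have positive degree, and symmetric matrices of corank at least $2$ have codimension $3$. By Bertini's theorem, a general element of $V_\tau$ therefore has smooth determinant. Integer matrices are Zariski dense, so we can fix $N$ such that $\det M(z^{d-4})$ defines a smooth curve. Rescaling $h$ amounts to rescaling $w_n$, and $\det M(h)$ is homogeneous of degree $2$ in $h$.

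Let $h\in H$ be an arbitrary non-zero complex form. The field generated by its coefficients is finitely generated over $\QQ$, so it has a discrete valuation extending the $3$-adic one. Rescale $h$ so that it is integral with non-zero reduction $\bar h$. Then $M(h)$ reduces to $M_0[\bar h]$. Over the function field of the plane this form is isometric to the reduction of $M_0$, so it is special. Hence $\det M(h)\neq0$. By Proposition \ref{spec}, the fourfold defined by $q_{M(h)}$ is not stably rational.

It follows that $h\mapsto\det M(h)$ defines a morphism $\PP(H)\to|\oo_{\PP^2}(2d)|$. It is given by quadrics without common zeros, so it is finite. Let $H^\circ\subset\PP(H)$ be the preimage of the set of smooth curves, which is open and non-empty. The cokernels over $H^\circ$ are non-trivial, since the corresponding fourfolds are not rational. We obtain a finite morphism $H^\circ\to\cM_d$. Its image $B$ is closed, irreducible, defined over $\QQ$, and of dimension $\binom{d-2}2-1$. By Lemma \ref{fiber}, no bundle with cokernel in $B(\CC)$ is stably rational.

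It remains to identify the moduli space containing $B$. The first type gives half-periods. The other two give theta characteristics $\cL(-1)$, and by \eqref{res} we have
\[
h^0(\cL(-1))=\tbinom{d-1}2,\qquad\text{respectively}\qquad h^0(\cL(-1))=\tbinom{d-3}2 .
\]
These numbers differ by $2d-5$, so both parities occur.\qed

\begin{thebibliography}{BBPZ}
\bibitem[Ar]{Ar} J.~K.~Arason, \emph{Cohomologische Invarianten quadratischer Formen}, J. Algebra \textbf{36} (1975), 448--491.
\bibitem[B]{B} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.
\bibitem[BKK]{BKK} G.~Bini, G.~Kapustka, M.~Kapustka, \emph{Symmetric locally free resolutions and rationality problems}, arXiv:2005.02092.
\bibitem[BBPZ]{BBPZ} C.~B\"ohning, H.-C.~Graf von Bothmer, A.~Pirutka, Z.~Zhang, \emph{Stable irrationality of quartic hypersurfaces}, arXiv:2611.15702.
\bibitem[C]{C} F.~Catanese, \emph{Babbage's conjecture, contact of surfaces, symmetric determinantal varieties and applications}, Invent. Math. \textbf{63} (1981), 433--465.
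\bibitem[CTP]{CTP} J.-L.~Colliot-Th\'el\`ene, A.~Pirutka, \emph{Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 371--397.
\bibitem[G1]{G1} M.~Green, \emph{A new proof of the explicit Noether--Lefschetz theorem}, J. Differential Geom. \textbf{27} (1988), 155--159.
\bibitem[G2]{G2} M.~Green, \emph{Components of maximal dimension in the Noether--Lefschetz locus}, J. Differential Geom. \textbf{29} (1989), 295--302.
\bibitem[Gu]{Gu} J.~Gu\'er\'e, \emph{Integral Hodge structures and atoms of fourfolds}, arXiv:2610.40811.
\bibitem[HPT]{HPT} B.~Hassett, A.~Pirutka, Yu.~Tschinkel, \emph{Stable rationality of quadric surface bundles over surfaces}, Acta Math. \textbf{220} (2018), 341--365.
\bibitem[HPT2]{HPT2} B.~Hassett, A.~Pirutka, Yu.~Tschinkel, \emph{Intersections of three quadrics in $\PP^7$}, Surveys in Differential Geometry \textbf{22}, International Press, 2018, 259--274.
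\bibitem[P]{Pau} M.~Paulsen, \emph{On the rationality of quadric surface bundles}, Ann. Inst. Fourier \textbf{71} (2021), 97--121.
\bibitem[S1]{Sch1} S.~Schreieder, \emph{Quadric surface bundles over surfaces and stable rationality}, Algebra Number Theory \textbf{12} (2018), 479--490.
\bibitem[S2]{Sch2} S.~Schreieder, \emph{Stably irrational hypersurfaces of small slopes}, J. Amer. Math. Soc. \textbf{32} (2019), 1171--1199.
\bibitem[S3]{Sch3} S.~Schreieder, \emph{Torsion orders of Fano hypersurfaces}, Algebra Number Theory \textbf{15} (2021), 241--270.
\bibitem[T]{T} B.~Totaro, \emph{Hypersurfaces that are not stably rational}, J. Amer. Math. Soc. \textbf{29} (2016), 883--891.
\bibitem[V1]{V1} C.~Voisin, \emph{Une pr\'ecision concernant le th\'eor\`eme de Noether}, Math. Ann. \textbf{280} (1988), 605--611.
\bibitem[V2]{V2} C.~Voisin, \emph{Unirational threefolds with no universal codimension $2$ cycle}, Invent. Math. \textbf{201} (2015), 207--237.
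\end{thebibliography}

\end{document}
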